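\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}_{\infty}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}_{\phi}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\mphi}{\mathfrak{m}_{\phi}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Id}{Id}
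\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the Mellin transform formulas]{A Short Proof of the Mellin Transform Formulas for Anderson Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Anderson modules, $t$-motives, Anderson generating functions, Mellin transform}
\subjclass[2020]{Primary 11G09, 11M38}

\begin{abstract}
Gezmi\c{s} and Green expressed the logarithm of an abelian, uniformizable Anderson module as an algebraic Mellin transform. We give a short proof, which uses one upper bound and the pole of the Anderson generating functions at $t=\theta$. The proof also extends the transform to germs, and the period version of their formula then needs no hypothesis on the periods. An example in dimension two shows that some extension is necessary. We conclude with brief proofs of the applications to $L$-values and matrix-valued modular forms.
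\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Context}
The classical Mellin transform sends $1/(e^x-1)$ to $\Gamma(s)\zeta(s)$ and sends a cusp form to its completed $L$-function. For function fields, Green \cite{Gre} proposed a substitute that involves no integration. A $t$-motive is a module over polynomials in $t$ and also over polynomials in the Frobenius $\tau$. One uses these two structures to rewrite a function of $t$ as a series in $\tau$, and then evaluates that series at a point.

Gezmi\c{s} and Green wrote logarithms as transforms of this kind, first for Drinfeld modules with small coefficients and their Carlitz twists \cite{GG24}, and then for all abelian, uniformizable Anderson modules \cite[Thm.~1.6]{GG26a}. Their recent determinant formulas for Goss $L$-values \cite{GG26b} rest on the latter theorem. Its substance is a uniqueness statement: a function of $t$ can be rewritten as a series in $\tau$ in at most one way. We prove this by looking only at the constant term of the series.

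\subsection{Description of Results}\label{S:results}
Let $A=\F_q[\theta]$, $K=\F_q(\theta)$ and $K_\infty=\F_q((1/\theta))$. Let $\C$ be the completed algebraic closure of $K_\infty$, with $|\theta|=q$. Let $\TT\subset\C[[t]]$ be the Tate algebra of the closed unit disc, with Gauss norm $\|\cdot\|$. Matrices carry the maximum norm, and $X^{(n)}$ is obtained by raising all coefficients of $X$ to the power $q^n$. For a matrix series $B=\sum_n B_n\tau^n$ and a matrix $X$ over $\C$ or $\TT$, we write $B(X):=\sum_n B_nX^{(n)}$ when the sum converges.

Let $\phi$ be an abelian, uniformizable Anderson module over $\C$ of dimension $d$ and rank $r$ (see \S\ref{S:prelim}), and let $D$ be the constant term of $\phi_\theta$. Fix an $A$-basis $\lambda_\nu=(\lambda_{\nu1},\dots,\lambda_{\nu d})^{\tr}$, $1\le\nu\le r$, of the period lattice. The Anderson generating functions $\mathcal Y_\nu=(\mathcal Y_{\nu1},\dots,\mathcal Y_{\nu d})^{\tr}$ are the columns of
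\[
Y:=\sum_{i\ge0}y_it^i\in\Mat_{d\times r}(\TT),\qquad
y_i:=\Exp_\phi\bigl(D^{-i-1}[\lambda_1,\dots,\lambda_r]\bigr).
\]
Let $M=\Mat_{1\times d}(\C[\tau])$ be the $t$-motive of $\phi$. Choose a $\C[t]$-basis of $M$, arrange it as the rows of $\bfm\in\Mat_{r\times d}(\C[\tau])$, and let $\iota:M\to\Mat_{1\times r}(\C[t])$ be the coordinate isomorphism. We define $U,\Psi\in\GL_r(\TT)$ by
\begin{equation}\label{E:Psi}
U:=\bfm(Y),\qquad (\Psi^{\tr})^{(-1)}:=U^{-1}.
\end{equation}
For the basis chosen in \cite{GG26a}, this $\Psi$ is the rigid analytic trivialization used there.

Let $\MM$ be the space of series $G=\sum_n a_n\tau^n$, with $a_n=(a_{1,n},\dots,a_{d,n})\in\Mat_{1\times d}(\C)$, such that $|a_{\ell,n}|\,\|\mathcal Y_{\nu\ell}\|^{q^n}\to0$ for all $\ell$ and $\nu$. The map $\varphi_\phi$ and the Mellin transform $\cM_\zz$ of \cite{GG26a} are given by
\begin{equation}\label{E:varphi}
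\varphi_\phi(G):=\sum_{n\ge0}\iota(a_n\tau^n),\qquad
\cM_\zz(\varphi_\phi(G)):=G(\zz)\qquad(G\in\MM),
\end{equation}
for those $\zz\in\C^d$ at which $G$ converges.

We will work with a larger class of series. A \emph{germ} is a series $G=\sum_n a_n\tau^n\in\Mat_{1\times d}(\C[[\tau]])$ that converges near $0$. Equivalently, $|a_n|\le c^{q^n}$ for some $c>0$ and all $n$. We say that a germ $G$ \emph{represents} $F\in\Mat_{1\times r}(\TT)$ if
\[
\text{the coefficient of $t^i$ in $FU$ equals $G(y_i)$ for all large $i$.}
\]
In that case we put $\tM_\zz(F):=G(\zz)$ whenever $G(\zz)$ converges.

As in \cite[\S3.1]{GG26a}, we take the domain of convergence $\cD$ of $\Log_\phi$ to be an open polydisc about $0$. Since $y_i\to0$, there is a least integer $\mphi\ge0$ such that the columns of all the $\theta^{-\mphi}y_i$ lie in $\cD$. Let $\cP_\ell$ be the $\ell$-th row of the series $\Log_\phi\theta^{-\mphi}$, and let $\mathfrak p_\ell$ be the $\ell$-th coordinate projection. The $\ell$-th coordinate is \emph{tractable} if $\mathfrak p_\ell\circ D=\theta\,\mathfrak p_\ell$.

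\begin{theorem}\label{T:main}
Let $\phi$ be any abelian, uniformizable Anderson module.
\begin{itemize}
\item[(i)] An element of $\Mat_{1\times r}(\TT)$ is represented by at most one germ. For $G\in\MM$, the series $\varphi_\phi(G)$ converges in $\Mat_{1\times r}(\TT)$, and $G$ is a germ representing it. Hence $\varphi_\phi$ is injective, both transforms are well defined, and $\tM_\zz$ extends $\cM_\zz$.
\item[(ii)] For $1\le\ell\le d$ and $\zz\in\theta^{\mphi}\cD$,
\[
\mathfrak p_\ell\bigl(\Log_\phi(\theta^{-\mphi}\zz)\bigr)
=\cM_\zz\Bigl([\cP_\ell(\mathcal Y_1),\dots,\cP_\ell(\mathcal Y_r)](\Psi^{\tr})^{(-1)}\Bigr).
\]
\item[(iii)] If the $\ell$-th coordinate is tractable and $\zz\in\cD$, then
\begin{equation}\label{E:period}
\mathfrak p_\ell\bigl(\Log_\phi(\zz)\bigr)
=\tM_\zz\Bigl(\frac{1}{\theta-t}[\lambda_{1\ell},\dots,\lambda_{r\ell}](\Psi^{\tr})^{(-1)}\Bigr).
\end{equation}
The same formula holds with $\cM_\zz$ if $\mphi=0$ and
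\begin{equation}\label{E:inverse}
\Log_\phi\bigl(\Exp_\phi(D^{-i}\lambda_\nu)\bigr)=D^{-i}\lambda_\nu
\qquad(i\ge1,\ 1\le\nu\le r).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{R:hyp}
Part (ii) is the first formula of \cite[Thm.~1.6]{GG26a}. The second formula there is \eqref{E:period} with $\cM_\zz$, under the hypothesis that $\mphi=0$ and that $D^{-i}\lambda_\nu\in\cD$ for all $i\ge1$ and all $\nu$. That hypothesis is used in the form \eqref{E:inverse}. It does imply \eqref{E:inverse} when $\Log_\phi\circ\Exp_\phi$ is the identity on $\cD$, as it is for every Drinfeld module. In general it does not: in \S\ref{S:example} we give an example with $d=2$ where the hypothesis holds but the argument of $\cM_\zz$ is not in the image of $\varphi_\phi$. Parts (i) and (iii) show that the formula of \cite{GG26a} is true whenever its right-hand side is defined, and that it is always true for $\tM_\zz$.
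\end{remark}

\begin{remark}
In \cite{GG26a}, the identity $\varphi_\phi(G)=G(Y)U^{-1}$ is obtained by a computation in two bases of $M$ (Prop.~3.6 there). Injectivity (Thm.~3.7 there) is then argued by comparing the terms of $G(y_i)$ in pairs and increasing $i$ until one term dominates. Such a comparison needs lower bounds on the terms. For $d>1$ it presupposes, in particular, that no non-zero row vector annihilates all the $D^{-i}\lambda_\nu$.

We keep that identity, which follows at once from linearity, and the idea of testing $G$ on the small points $y_i$. We replace the comparison by a single upper bound, which says that the constant term of $G$ removes the pole of $Y$ at $t=\theta$. The principle that polar parts at $t=\theta$ detect $M/\tau M$ is Anderson's \cite[\S3]{And86}; see also \cite{HJ20,GM22}. We prove the little that we need of it in \eqref{E:criterion}.
\end{remark}

\subsection{Special values of $L$-functions and modular forms}
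Theorem~\ref{T:main} feeds directly into the applications in \cite[Thm.~1.9, Thm.~4.2]{GG26a}. We recover them in the following form, whose terms are explained in \S\ref{S:app}.

\begin{theorem}\label{T:app}
\begin{itemize}
\item[(i)] Let $\phi$ be a Drinfeld module with $\phi_\theta=\theta+g_1\tau+\dots+g_r\tau^r\in A[\tau]$, and let $\mathfrak f$ generate its unit module. Take $N\ge0$ with $\mathfrak f/\theta^N\in\cD$ and put $\zz=\theta^{\mphi}\Exp_\phi(\mathfrak f/\theta^N)$. Then
\[
L(\phi^\vee,0)\in K^\times\cdot\cM_\zz\bigl(\Log_\phi(\theta^{-\mphi}Y)(\Psi^{\tr})^{(-1)}\bigr).
\]
If $\deg g_n<q^n$ for $1\le n\le r$, then also
\[
L(\phi^\vee,0)\in K^\times\cdot\tM_1\Bigl(\frac1{\theta-t}[\lambda_1,\dots,\lambda_r](\Psi^{\tr})^{(-1)}\Bigr),
\]
and $\tM_1$ may be replaced by $\cM_1$ if all the $\lambda_\nu/\theta$ lie in $\cD$.
\item[(ii)] For $r\ge2$, the function $\ww\mapsto(\Psi(\ww)^{\tr})^{(-1)}$ on the Drinfeld upper half plane $\HH^r$ is modular for $\rho^*$, with weights $(1/q,\dots,1/q^r)$, type $0$ and root $q^r$.
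\end{itemize}
\end{theorem}

In \S\ref{S:prelim} we recall the standard facts that we use. The whole proof of Theorem~\ref{T:main} is in \S\ref{S:AGF} and \S\ref{S:varphi}. It does not depend on the example in \S\ref{S:example} or on \S\ref{S:app}, where we prove Theorem~\ref{T:app}.

\section{Preliminaries and Background}\label{S:prelim}

\subsection{Anderson modules and $t$-motives}
An Anderson module of dimension $d$ is an $\F_q$-algebra homomorphism $\phi:A\to\Mat_d(\C[\tau])$, where $\tau x=x^q\tau$, such that the constant term $D$ of $\phi_\theta$ satisfies $(D-\theta)^d=0$. Its exponential is the unique series with constant term $\Id_d$ such that $\Exp_\phi D=\phi_\theta\Exp_\phi$. It converges everywhere, its kernel is the period lattice, and $\phi$ is uniformizable if it is surjective. The formal inverse $\Log_\phi$ converges near $0$, and $\Log_\phi(\Exp_\phi(x))=x$ for all small $x$ (see \cite{And86,HJ20}).

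The variable $t$ acts on $M$ by $t\cdot m=m\phi_\theta$, and $\phi$ is abelian of rank $r$ if $M$ is free of rank $r$ over $\C[t]$. As $\C$ is perfect, $\tau M$ is the set of elements of $M$ with constant term zero. Since $t$ acts on constant terms through $D$,
\begin{equation}\label{E:nilp}
(t-\theta)^dM\subset\tau M.
\end{equation}

\subsection{Anderson generating functions}
The binomial theorem gives $D^{-i}=\sum_{j<d}\binom{-i}{j}\theta^{-i-j}(D-\theta)^j$, so $|D^{-i}|=O(q^{-i})$. The functional equation of $\Exp_\phi$ gives $\phi_\theta(y_0)=0$ and $\phi_\theta(y_i)=y_{i-1}$ for $i\geq1$. Thus
\begin{equation}\label{E:Y}
|y_i|=O(q^{-i}),\qquad \phi_\theta(Y)=tY.
\end{equation}

The only substantial result that we quote for Theorem~\ref{T:main} is the one needed to state it. If $\phi$ is abelian of rank $r$ and uniformizable, then its period lattice is free of rank $r$ over $A$, and $\bfm(Y)\in\GL_r(\TT)$ for every $\C[t]$-basis $\bfm$ of $M$ (\cite[Thm.~4]{And86}, \cite[\S4.3]{NP21}).

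In \cite[\S2.4.1]{GG26a} one starts from a basis $\widetilde{\bfm}$ and a certain invertible matrix $V$, and sets $\Upsilon=\widetilde{\bfm}(Y)$, $\bfm=(V^{\tr})^{(-1)}\widetilde{\bfm}$ and $\Psi=((\Upsilon^{(1)})^{\tr}V)^{-1}$. Then $U=(V^{\tr})^{(-1)}\Upsilon$, so this $\Psi$ agrees with \eqref{E:Psi}.

\section{Proof of Theorem \ref{T:main}}

\subsection{A uniqueness property of Anderson generating functions}\label{S:AGF}
By \eqref{E:Y}, we have $(t\cdot m)(Y)=m(\phi_\theta(Y))=t\,m(Y)$ for $m\in M$. So $m\mapsto m(Y)$ is $\C[t]$-linear, and therefore
\begin{equation}\label{E:linear}
m(Y)=\iota(m)\,U\qquad(m\in M).
\end{equation}
In particular, $m\mapsto m(Y)\Psi^{\tr}$ is injective. Twisting \eqref{E:linear} shows that this map sends $\tau m$ to $\iota(m)^{(1)}$, so it carries $\tau M$ onto $\Mat_{1\times r}(\C[t])$. Hence, for $m\in M$,
\begin{equation}\label{E:criterion}
m\in\tau M\iff m(Y)\Psi^{\tr}\text{ has polynomial entries.}
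\end{equation}

The next lemma is well known \cite[Prop.~3.1.3]{ABP04}. We include its proof.

\begin{lemma}\label{L:entire}
The entries of $\Psi$ converge for all $t\in\C$.
\end{lemma}

\begin{proof}
Applying \eqref{E:linear} to the rows of $\tau\bfm$ gives $U^{(1)}=\Phi^{\tr}U$ with $\Phi\in\Mat_r(\C[t])$. Equivalently, $\Psi=\Phi^{(1)}\Psi^{(1)}$. Write $\Psi=\sum_j\psi_jt^j$, put $s_i=\max_{j\ge i}|\psi_j|$, and fix $b>\deg_t\Phi$. Then $s_{i+b}\le\|\Phi\|^qs_i^q$. Since $s_i\to0$, for each $\varepsilon>0$ we have $s_{i+b}\le\varepsilon s_i$ for all large $i$. So $s_i$ decays faster than any geometric sequence.
\end{proof}

\begin{proposition}\label{P:unique}
If $G$ is a germ and $G(y_i)=0$ for all large $i$, then $G=0$.
\end{proposition}

\begin{proof}
Suppose that $G=\sum_n a_n\tau^n\ne0$, with $|a_n|\le c^{q^n}$. Write $G=\tau^kG'$, where $G'$ has non-zero constant term. The coefficients of $G'$ satisfy the same bound, and $G(y_i)=G'(y_i)^{(k)}$ for large $i$. So we may assume that $a_0\ne0$. For large $i$, \eqref{E:Y} gives
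\[
|a_0y_i|=\Bigl|\sum_{n\ge1}a_ny_i^{(n)}\Bigr|\le(c|y_i|)^q=O(q^{-qi}).
\]
Thus $a_0Y$ converges on the disc $|t|\le|\theta|$. By Lemma~\ref{L:entire}, so does $H:=a_0Y\Psi^{\tr}$.

Now regard $a_0$ as an element of $M$. By \eqref{E:nilp} and \eqref{E:criterion}, $(t-\theta)^dH$ has polynomial entries. As $H$ has no pole at $\theta$, these polynomials are divisible by $(t-\theta)^d$, so $H$ itself has polynomial entries. By \eqref{E:criterion} again, $a_0\in\tau M$. This means that $a_0=0$, a contradiction.
\end{proof}

\subsection{The map $\varphi_\phi$}\label{S:varphi}

\begin{proof}[Proof of Theorem \ref{T:main}]
(i) Two germs representing the same element are equal, by Proposition~\ref{P:unique} applied to their difference. Let $G\in\MM$. No row of $Y$ is zero, by \eqref{E:linear} applied to the unit row vectors, so the condition defining $\MM$ makes $G$ a germ. The same condition makes $G(Y)$ converge, and \eqref{E:linear} gives
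\begin{equation}\label{E:eval}
\varphi_\phi(G)=\sum_{n\ge0}a_nY^{(n)}U^{-1}=G(Y)(\Psi^{\tr})^{(-1)}.
\end{equation}
The coefficient of $t^i$ in $G(Y)$ is $G(y_i)$, so $G$ represents $\varphi_\phi(G)$.

(ii) Fix $\nu$ and $j$, and let $x$ be a coefficient of $\mathcal Y_{\nu j}$ with $|x|=\|\mathcal Y_{\nu j}\|$. The polydisc $\cD$ contains the vector with $\theta^{-\mphi}x$ in position $j$ and zeros elsewhere. Convergence of $\Log_\phi$ at these vectors shows that $\cP_\ell\in\MM$. Now take $G=\cP_\ell$ in \eqref{E:eval} and apply $\cM_\zz$.

(iii) Let $G$ be the $\ell$-th row of $\Log_\phi$. For large $i$ we have $\Log_\phi(y_i)=D^{-i-1}[\lambda_1,\dots,\lambda_r]$, and so, by tractability,
\[
G(y_i)=\theta^{-i-1}[\lambda_{1\ell},\dots,\lambda_{r\ell}].
\]
This is the coefficient of $t^i$ in $(\theta-t)^{-1}[\lambda_{1\ell},\dots,\lambda_{r\ell}]$, which proves \eqref{E:period}. If $\mphi=0$ and \eqref{E:inverse} holds, then $G=\cP_\ell\in\MM$ and the last display is valid for all $i\ge0$. By \eqref{E:eval}, the argument of the transform in \eqref{E:period} is then $\varphi_\phi(G)$.
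\end{proof}

\begin{remark}
The set of all points at which $\Log_\phi$ converges need not be a polydisc. If one defines $\mphi$ using that set, then $\cP_\ell(Y)$ still converges, because all but finitely many $y_i$ are small. The germ $\cP_\ell$ represents $\cP_\ell(Y)U^{-1}$, so (ii) holds for $\tM_\zz$ under this convention too.
\end{remark}

\subsection{An example}\label{S:example}
We now justify Remark~\ref{R:hyp}. Let $\psi$ be the Drinfeld module with period lattice $A$. Its exponential is
\[
e(x)=(x-x^q)\prod_{a\in A,\ \deg a>0}(1-x/a),
\]
and its logarithm $\log$ converges exactly for $|x|<1$. Put $\epsilon=\theta^{-1/2}$ and $R=|\epsilon|^{-1/q}$, and define
\[
Q(x,y)=(x-s^q,\ y+\epsilon s^q),\qquad s=x+y/\epsilon.
\]
Since $Q$ preserves $s$, it has the inverse $(x,y)\mapsto(x+s^q,y-\epsilon s^q)$. So $\phi:=Q^{-1}(\psi\oplus\psi)Q$ is abelian and uniformizable. It has $D=\theta\Id_2$, exponential $Q^{-1}\circ(e\oplus e)$ and period lattice $A^2$. As formal series,
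\[
\Log_\phi(x,y)=
\begin{pmatrix}
x+\log\bigl(x-x^q-e(x)\bigr)-\log\bigl((y/\epsilon)^q\bigr)\\
\log\bigl(y+\epsilon^{1-q}y^q\bigr)+\log(\epsilon x^q)
\end{pmatrix}.
\]
On the closed polydisc $|x|\le R$, $|y|\le|\epsilon|$, the arguments of the first logarithms in the two rows have Gauss norms at most $R^{q+1}/q<1$ and $|\epsilon|<1$. Those two terms therefore converge there. The other two logarithms converge exactly for $|y|<|\epsilon|$ and for $|x|<R$, respectively. The set of convergence is stable under scalars of norm at most $1$, so it is exactly $\cD=\{|x|<R,\ |y|<|\epsilon|\}$.

Take the basis $\lambda_1=(1,0)^{\tr}$, $\lambda_2=(\theta,1)^{\tr}$. Then $\theta^{-i}\lambda_\nu\in\cD$ for all $i\ge1$. Since $|e|\le1/q$ on $K_\infty$, the set $\Exp_\phi(K_\infty^2)$ lies in the polydisc $|x|<1$, $|y|<|\epsilon|$, and so $\mphi=0$. On this smaller polydisc every monomial of $Q$ has norm less than $1$, so $\Log_\phi=(\log\oplus\log)\circ Q$ can be evaluated by substitution. As $e(1)=0$, we find
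\[
\Log_\phi\bigl(\Exp_\phi(\lambda_2/\theta)\bigr)=(0,1/\theta)^{\tr}\ne(1,1/\theta)^{\tr}=\lambda_2/\theta.
\]
Suppose that $(\theta-t)^{-1}[1,\theta](\Psi^{\tr})^{(-1)}=\varphi_\phi(G)$ with $G\in\MM$. By uniqueness of the representing germ, $G$ is the first row of $\Log_\phi$, so $G(\Exp_\phi(\lambda_2/\theta))=0$. But \eqref{E:eval} gives $G(\mathcal Y_2)=\theta/(\theta-t)$, whose constant term is $1$. Hence no such $G$ exists.

\section{Dual Goss $L$-functions and Drinfeld modular forms}\label{S:app}

From now on $d=1$ and $\phi_\theta=\sum_{n=0}^rg_n\tau^n$, with $g_0=\theta$ and $g_r\neq0$. Here $\cD$ is the largest open disc about $0$ containing no non-zero period, and $\Exp_\phi$ and $\Log_\phi$ are mutually inverse isometries of $\cD$ (see \cite[\S4.14]{Gos96}). The basis of $M$ used in \cite{GG26a} is characterized by
\begin{equation}\label{E:basis}
\tau^\mu\bfm_\mu=\sum_{n=\mu}^rg_n\tau^n\qquad(1\le\mu\le r).
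\end{equation}

\subsection{Dual Goss $L$-values}
Let $\phi$ be defined over $A$. By Taelman's class number formula \cite[Thm.~1]{Tae12}, the unit module $\{x\in K_\infty:\Exp_\phi(x)\in A\}$ equals $A\mathfrak f$ for some $\mathfrak f\ne0$, and Taelman's $L$-value lies in $K^\times\mathfrak f$. The value $L(\phi^\vee,0)$ of the dual Goss $L$-function differs from it by finitely many Euler factors in $K^\times$ \cite[Rem.~5]{Tae12}. We combine these facts with Theorem~\ref{T:main} in the same way as \cite{GG26a}.

\begin{proof}[Proof of Theorem \ref{T:app}(i)]
We have $\mathfrak f=\theta^N\Log_\phi(\theta^{-\mphi}\zz)$, so the first formula follows from Theorem~\ref{T:main}(ii). Now suppose that $\deg g_n<q^n$ for $1\le n\le r$, and choose $R>1$ with $|g_n|\le q^{q^n}R^{1-q^n}$ for these $n$. The coefficients of $\Log_\phi=\sum_k\beta_k\tau^k$ satisfy
\[
(\theta-\theta^{q^k})\beta_k=\sum_{n=1}^{\min(k,r)}\beta_{k-n}\,g_n^{q^{k-n}},
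\]
and induction gives $|\beta_k|\le R^{1-q^k}$. Thus $1\in\cD$, and $\Log_\phi(1)$ is a non-zero element of $A\mathfrak f$. Now apply Theorem~\ref{T:main}(iii) at the point $1$. If all the $\lambda_\nu/\theta$ lie in $\cD$, then $\mphi=0$ and \eqref{E:inverse} holds, which gives the last assertion.
\end{proof}

\subsection{Modular matrix-valued functions}
Let $r\ge2$. The points of $\HH^r$ are the vectors $\ww=(w_1,\dots,w_r)^{\tr}$ with $K_\infty$-linearly independent entries and $w_r=1$. An element $\gamma\in\GL_r(A)$ acts by $\gamma\cdot\ww=j^{-1}\gamma\ww$, where $j=j(\gamma,\ww)$ is the last entry of $\gamma\ww$. Let $\overline\gamma$ be $\gamma$ with $\theta$ replaced by $t$, and put $\rho^*(\gamma)=(\overline\gamma^{\tr})^{-1}$. We take $\phi=\phi(\ww)$ to have period basis $w_1,\dots,w_r$, so that $g_n$, $Y$, $U$ and $\Psi$ become functions of $\ww$. Put
\[
W:=(\Psi^{\tr})^{(r-1)}=(U^{(r)})^{-1}.
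\]

We write $\ww\to\infty$ when $\widetilde\ww=(w_2,\dots,w_r)^{\tr}$ is fixed, $|w_1|\to\infty$, and $|w_1|$ equals the distance from $w_1$ to $K_\infty w_2+\dots+K_\infty w_r$. Up to a constant factor, the parameter at infinity is $u=1/\Exp_{\phi(\widetilde\ww)}(w_1)$. The $r$-th twist is the first that makes the weights $1/q,\dots,1/q^r$ integral. So Theorem~\ref{T:app}(ii) says that $W$ is rigid analytic and satisfies
\begin{gather}
W(\gamma\cdot\ww)=\rho^*(\gamma)\,W(\ww)\diag(j^{q^{r-1}},\dots,j^q,j),\label{E:mod}\\
\diag(1,u,\dots,u)\,W(\ww)\to0\quad\text{as }\ww\to\infty.\label{E:cusp}
\end{gather}
We use the following known facts (see \cite{CG22}, in particular Prop.~3.4). The functions $g_n$ and $\mathcal Y_\nu$ are rigid analytic. So is Gekeler's function $h$, normalized by $h^{q-1}=(-1)^{r-1}g_r$. Finally, $\det(\mathcal Y_\nu^{(\mu-1)})_{\mu,\nu}=\kappa/h$, with $\kappa\in\TT^\times$ independent of $\ww$.

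We derive \eqref{E:mod} as in \cite{GG26a}. For \eqref{E:cusp}, one estimate replaces the $u$-expansions computed there.

\begin{proof}[Proof of Theorem \ref{T:app}(ii)]
By \eqref{E:basis} and \eqref{E:Y}, the $\mu$-th row of $U^{(r)}$ is
\begin{equation}\label{E:rows}
\Bigl(\sum_{n\ge\mu}g_nY^{(n)}\Bigr)^{(r-\mu)}=\Bigl(tY-\sum_{n<\mu}g_nY^{(n)}\Bigr)^{(r-\mu)}.
\end{equation}
Since $\bfm_\mu$ has leading term $g_r^{(-\mu)}\tau^{r-\mu}$, we have
\[
\det U^{(r)}=\pm g_r^{1+q+\dots+q^{r-1}}\kappa^{(r)}h^{-q^r}=\pm\kappa^{(r)}/h.
\]
Hence $W$ is rigid analytic, by Cramer's rule.

Replacing $\ww$ by $\gamma\cdot\ww$ scales the lattice by $j^{-1}$ and changes its basis by $\gamma$. This sends $g_n$ to $j^{q^n-1}g_n$ and $Y$ to $j^{-1}Y\overline\gamma^{\tr}$. The row \eqref{E:rows} is therefore multiplied by $j^{-q^{r-\mu}}$, and on the right by $\overline\gamma^{\tr}$. Taking inverses gives \eqref{E:mod}.

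Now let $\ww\to\infty$. Periods outside $Aw_2+\dots+Aw_r$ have norm at least $|w_1|$, so the product expansions show that $\Exp_{\phi(\ww)}\to\Exp_{\phi(\widetilde\ww)}$ uniformly on bounded sets. Thus the $g_n$ and $\mathcal Y_2,\dots,\mathcal Y_r$ stay bounded, while $g_r$ and $h$ tend to $0$. The product expansion also gives $|\Exp_{\phi(\widetilde\ww)}(w_1)|\ge|w_1|$, so $u\to0$.

Put $B=\max(1,\|\mathcal Y_1\|)^{q^{r-1}}$. The equation $\phi_\theta(\mathcal Y_1)=t\mathcal Y_1$ gives $|g_r|B^q=O(B)$, that is, $B=O(1/|h|)$. By the right-hand side of \eqref{E:rows}, the first column of $U^{(r)}$ is $O(1/|h|)$ and the other columns are bounded. Cramer's rule now shows that the first row of $W$ is $O(|h|)$ and the other rows are bounded. This proves \eqref{E:cusp}.
\end{proof}

\end{document}
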